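\documentclass[a4paper,11pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}

\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\nut}{\nu^{(T)}}
\newcommand{\nup}{\nu^{(P)}}
\newcommand{\s}{{\mathfrak S}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\fix}{fix}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Sharp estimates for the shape of random tanglegrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Konvalinka and Wagner showed that the halves of a random tanglegram of size $n$ are within total variation distance $O(n^{-1/2})$ of two independent random plane binary trees, and that each of the two distributions is bounded by a multiple of the other up to an additive error. We show that the distance is $1/(8\sqrt{\pi n})+O(n^{-1})$, remove the additive error, and find the best possible multiples. We also determine the asymptotic distance for any fixed number of trees and any fixed set of outdegrees, finite or infinite. Finally, for $q$-ary tanglegrams we obtain an asymptotic formula that is uniform in $q$. It shows that the distance tends to $0$ however $q$ depends on $n$, the slowest rate being $n^{-1/4}$.
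\end{abstract}

\maketitle

\section{Introduction}

A tanglegram is formed by two rooted trees whose leaves are paired off, and it is considered up to isomorphisms that fix both roots. Such objects are used to compare evolutionary histories, and many questions about pairs of phylogenetic trees depend only on the underlying tanglegram, see \cite{MBKK}.

Let us fix the terminology. Given a nonempty set $\Omega\subseteq\{2,3,\ldots\}$, let $\B_n$ be the set of isomorphism classes of rooted trees with $n$ leaves in which the outdegree of every internal vertex lies in $\Omega$. We only consider those $n$ for which $\B_n$ is nonempty. The automorphism group $A(B)$ of a tree $B$ acts faithfully on the leaves, so $B$ has $n!/|A(B)|$ different labellings of its leaves by $1,\ldots,n$. A \emph{cherry} is an unordered pair of leaves with the same parent, and $c(B)$ is the number of cherries of $B$. A \emph{tangled chain} of length $k$ and size $n$ is an orbit of the symmetric group $\s_n$ on $k$-tuples of leaf-labelled trees. A \emph{tanglegram} is a tangled chain of length $2$. The classical case is the binary one, $\Omega=\{2\}$.

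We compare two probability measures on $\B_n^k$. The first, $\nut_n$, is the distribution of the trees of a uniformly random tangled chain. The second, $\nup_n$, is the distribution of the shapes of $k$ independent uniformly random leaf-labelled trees. If $\Omega=\{q\}$, one may equally use plane $q$-ary trees, since both models give $B$ a weight proportional to $1/|A(B)|$. The total variation distance is $d(\nut_n,\nup_n)=\max_S|\nut_n(S)-\nup_n(S)|$.

Billey, Konvalinka and Matsen \cite{BKM} enumerated binary tanglegrams and tangled chains. Building on their formula, Konvalinka and Wagner \cite[Theorem 1]{KW} proved for binary tanglegrams that $d(\nut_n,\nup_n)=O(n^{-1/2})$, and that
\begin{equation}\label{eq:KW}
\nut_n(S)\leq M_1\nup_n(S)+O(n^{-1}),\qquad \nup_n(S)\leq M_2\nut_n(S)+O(n^{-1})
\end{equation}
for some constants $M_1,M_2$. They also observed that the exponent $\frac12$ is optimal. The inequalities~\eqref{eq:KW} carry no information about events of probability $o(n^{-1})$. Our first theorem gives the sharp form of both statements.

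\begin{theorem}\label{thm:binary}
Let $\Omega=\{2\}$ and $k=2$.
\begin{enumerate}
\item We have $\displaystyle d(\nut_n,\nup_n)=\frac1{8\sqrt{\pi n}}+O(n^{-1})$.
\item Uniformly for all $(B_1,B_2)\in\B_n^2$,
$$\frac{\nut_n(B_1,B_2)}{\nup_n(B_1,B_2)}=\exp\Big(\frac{2c(B_1)c(B_2)}{n^2}-\frac18\Big)+O(n^{-1}).$$
\item For every $n$ and every $S\subseteq\B_n^2$,
$$\frac{175}{208}\,\nup_n(S)\leq\nut_n(S)\leq\frac{2944656}{535753}\,\nup_n(S).$$
The two constants are attained, for $n=4$ and $n=8$ respectively.
\end{enumerate}
\end{theorem}

We also identify pairs of trees that minimise and maximise the ratio for each $n$. By part (2), its extreme values tend to $e^{-1/8}$ and $e^{3/8}$.

The first two parts are special cases of our main theorem, in which both $\Omega$ and $k$ are arbitrary. Put $\phi(t)=\sum_{q\in\Omega}t^q/q!$, let $\tau$ be the positive solution of $\phi'(\tau)=1$, and set
$$\rho=\tau-\phi(\tau),\quad \beta_j=\rho^{j-1}\phi^{(j)}(\tau),\quad \mu=\frac{\beta_2}2,\quad \sigma^2=\mu-3\mu^2+\beta_3+\frac{\beta_4}4-\frac{\beta_3^2}{8\mu}.$$
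For binary trees, $\mu=\sigma=\frac14$. If all outdegrees are allowed, then $\mu=\rho=2\log2-1$ and $\sigma^2=\rho(1-\rho)$.

\begin{theorem}\label{thm:main}
Fix any $\Omega$ and any $k\geq2$. Then $\sigma>0$, and
$$d(\nut_n,\nup_n)\sim(2\mu)^{k-1}\sigma\sqrt{\frac k{2\pi}}\;n^{3/2-k}.$$
If $\Omega$ is finite, the error in this formula is $O(n^{1-k})$, and uniformly on $\B_n^k$ we have
$$\frac{\nut_n(B_1,\ldots,B_k)}{\nup_n(B_1,\ldots,B_k)}=\exp\bigg(\Big(\frac2{n^2}\Big)^{k-1}\Big(\prod_{i=1}^kc(B_i)-(\mu n)^k\Big)\bigg)+O(n^{1-k}).$$
If $\Omega$ is infinite, this ratio is unbounded.
\end{theorem}

It remains to ask whether $\Omega$ has to be fixed. If it may depend on $n$ arbitrarily, the distance need not tend to $0$ (Remark~\ref{rem:counter}). For $q$-ary tanglegrams, however, we can cover the whole range of $q$.

\begin{theorem}\label{thm:qary}
Let $\Omega=\{q\}$ and $k=2$, and let $m=(n-1)/(q-1)$ be the number of internal vertices of each tree. As $m\to\infty$, uniformly for all $q\geq2$,
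$$d(\nut_n,\nup_n)\sim\Big(1-\frac1q\Big)^{5/2}\frac{\sqrt m}{\sqrt{2\pi}\,(m+q)}.$$
For fixed $m$, the distance is $O(q^{-1})$. Consequently, as $n\to\infty$, uniformly in $q$,
$$d(\nut_n,\nup_n)\leq\Big(\frac{3^{3/4}}{4\sqrt{2\pi}}+o(1)\Big)n^{-1/4},$$
with asymptotic equality when $m\sim3q$.
\end{theorem}

Let us explain what is owed to earlier work. The exponential in Theorem~\ref{thm:binary}(2) was found in \cite[Lemma 3]{KW}, as the contribution of involutions for trees with linearly many cherries. The constant in part (1) can be extracted from that proof with the help of a central limit theorem. More recently, Diaconis et al.~\cite{DGG} and Eberhard \cite{Eb} studied intersections of random Sylow $2$-subgroups of $\s_n$. These are the automorphism groups of the most symmetric binary trees, and Eberhard's estimates would also lead to part (2), and hence to part (3) with unspecified constants. The forest of moved vertices that we use in Lemma~\ref{lem:auto} appears in \cite[Lemma 2]{Eb}.

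The optimal constants and Theorems~\ref{thm:main} and~\ref{thm:qary} need further arguments. The product formula of \cite{BKM}, on which \cite{KW} relies, is specific to binary trees. Moreover, for large $q$ the problem turns into one about integer matrices with given margins, at arbitrary density.

Theorem~\ref{thm:main} is proved in the next section, and Theorem~\ref{thm:binary}(3) in Section~\ref{sec:constants}. Section~\ref{sec:conseq} lists some consequences, and Section~\ref{sec:large} is devoted to Theorem~\ref{thm:qary}.

\section{Proof of the main result}

In this section, $C$ denotes a constant that depends only on $\Omega$ and $k$ and may change from one occurrence to the next. We write $(n)_s=n(n-1)\cdots(n-s+1)$. Expected values over trees are taken with respect to $\nup_n$.

For $g\in\s_n$, let $p_B(g)$ be the probability that $g$ is an automorphism of $B$ when the leaves are labelled uniformly at random, and put
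$$W=W(B_1,\ldots,B_k)=\sum_{g\in\s_n}\prod_{i=1}^kp_{B_i}(g).$$
By Burnside's lemma, there are $n!^{k-1}W/\prod_i|A(B_i)|$ tangled chains with trees $B_1,\ldots,B_k$. Therefore
\begin{equation}\label{eq:density}
\frac{\nut_n(B_1,\ldots,B_k)}{\nup_n(B_1,\ldots,B_k)}=\frac W{\E W},\qquad d(\nut_n,\nup_n)=\frac{\E|W-\E W|}{2\,\E W}.
\end{equation}
We will approximate $W$ by a function of the numbers of cherries, so we begin with their distribution. Let $T(x)=x+\phi(T(x))$ be the exponential generating function of leaf-labelled trees, and let $D=\gcd\{q-1:q\in\Omega\}$. Note that $[x^n]T=0$ unless $n\equiv1\bmod D$.

\begin{lemma}\label{lem:cherries}
As $n\to\infty$ with $n\equiv1\bmod D$, the coefficient $[x^n]T$ is asymptotic to a positive multiple of $\rho^{-n}n^{-3/2}$. We have $\E c(B)=\mu n+O(1)$ and $\Var c(B)=\sigma^2n+O(1)$ with $\sigma>0$, and
$$Y=\frac{c(B)-\E c(B)}{\sigma\sqrt n}$$
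converges to a standard normal variable, in distribution and with all moments. If $\Omega$ is finite, then independent copies of $Y$ satisfy $\E|Y_1+\cdots+Y_k|=\sqrt{2k/\pi}+O(n^{-1/2})$.
\end{lemma}

\begin{proof}
Let $U(x,w)$ count trees with at least two leaves, with weight $e^{wc(B)}$. Distinguishing the numbers $a$ of leaves and $b$ of internal vertices among the children of the root gives the formal identity
$$U=\sum_{a+b\in\Omega}\frac{x^aU^b}{a!\,b!}\,e^{w\binom a2}.$$
The right side need not converge if $\Omega$ is infinite. We therefore fix $R\geq2$ and replace each exponential by its Taylor polynomial of degree $R$ in $w$. This makes the right side entire, and it does not affect the first $R$ moments. Substituting $U=xV$ and $z=x^D$, we obtain an equation $V=F(z,V,w)$.

Now we use the following standard theorem \cite[Theorem 2.21]{Dr}. Suppose that $F$ is entire, $F(0,V,w)=0$, $F(z,0,0)\not\equiv0$, and $F(z,V,0)$ has nonnegative coefficients. Suppose also that for $w=0$ the system $F=V$, $F_V=1$ has a positive solution with $F_zF_{VV}\neq0$, and that the coefficients of $V(z,0)$ are eventually positive. Then
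$$[z^i]V(z,w)=\kappa(w)z_0(w)^{-i}i^{-3/2}\big(1+O(i^{-1})\big)$$
uniformly for complex $w$ near $0$. Here $\kappa$ is analytic and nonzero, and $z_0(w)$ is the $z$-coordinate of the analytic continuation of that solution.

These conditions hold in our case, the solution being given by $x=\rho$ and $U=\theta:=\phi(\tau)$. This proves the first claim. Write the continued solution as $x=\rho e^{\xi(w)}$, $U=\theta e^{\eta(w)}$. By Cauchy's estimate, the $r$-th cumulant of $c(B)$ is $-\xi^{(r)}(0)n+O(1)$ for $r\leq R$. Since $R$ is arbitrary, every cumulant is $O(n)$, and the limit law follows once we know that $-\xi''(0)>0$.

Let $(a,b)$ be a random pair with probabilities $\rho^a\theta^{b-1}/(a!\,b!)$ for $a+b\in\Omega$. Its factorial moments are $\E(a)_i(b)_j=\rho^i\theta^{j-1}\phi^{(i+j)}(\tau)$; in particular, $\E b=1$. Up to terms of order $w^3$, the system reads
$$\E\,e^{\xi a+\eta(b-1)+w\binom a2}=1,\qquad \E\,(b-1)e^{\xi a+\eta(b-1)+w\binom a2}=0.$$
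Differentiation gives $-\xi'(0)=\E\binom a2/\E a=\mu$ and
\begin{align*}
-\xi''(0)&=\frac1{\E a}\min_{y}\E\Big(\binom a2-\mu a+y(b-1)\Big)^2\\
&=\mu-3\mu^2+2\mu^3+(1-\mu)\beta_3+\frac{\beta_4}4-\frac{(\beta_3-4\mu^2)^2}{8\mu}=\sigma^2.
\end{align*}
The minimum is positive: for fixed $a+b\in\Omega$, the expression being squared is a quadratic polynomial in $a$, and $a$ takes at least three values.

If $\Omega$ is finite, no truncation is needed. We then obtain $\log\E e^{iuY}=-u^2/2+O(u^2/n+|u|^3/\sqrt n)$ for $|u|\leq\epsilon\sqrt n$, with some small $\epsilon>0$. The last claim follows from the identity $\E|S|=\frac2\pi\int_0^\infty(1-\operatorname{Re}\E e^{iuS})u^{-2}\,du$, in which the range $u>\epsilon\sqrt n$ contributes $O(n^{-1/2})$.
\end{proof}

The next lemma is our substitute for an explicit formula. Let $\|g\|$ be $n$ minus the number of cycles of $g$. Let $p_B^*(g)$ be the probability that, under a random labelling, $g$ is an automorphism of $B$ that moves an internal vertex.

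\begin{lemma}\label{lem:auto}
There is a constant $K=K(\Omega)$ such that $\E p_B(g)\leq(K/n)^{\|g\|}$ for all $g\in\s_n$, and $\E p_B^*(g)\leq n^{-1}(K/n)^{\|g\|}$ for all involutions $g$. If $\Omega$ is finite, both bounds hold for every individual $B\in\B_n$.
\end{lemma}

\begin{proof}
Suppose that $g\neq1$ has support $X$ of size $s$, and $\ell$ nontrivial cycles. Then $\|g\|=s-\ell\geq s/2$. If $g$ is an automorphism of a labelled tree, we call a fixed vertex with a moved child a \emph{pivot}. All descendants of a moved vertex are moved, so the edges from the moved vertices to their parents form a forest $F$ with leaf set $X$, rooted at the pivots. Its $j$ components are invariant under $g$, so $j\leq\ell$. No vertex of $F$ has exactly one child, so $F$ has fewer than $2s$ vertices. If $g$ is an involution that moves an internal vertex, then some component contains at least two cycles of $g$, and $j\leq\ell-1$.

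We first show that there are at most $C^s\ell!/j!$ possibilities for $F$, given $g$ and $j$. Order the components, which can be done in $j!$ ways. Working down from the roots, we can identify each orbit of $g$ on the vertices with a cyclic group, in such a way that $g$ adds $1$ and the parent map is reduction. Thus the pair $(F,g)$ is determined up to isomorphism by the quotient forest and the sizes of the orbits, for which there are at most $C^s$ choices. Two ordered forests on $X$ that give isomorphic pairs differ by a permutation of $X$ commuting with $g$, and there are at most $2^s\ell!$ of those.

Next we show that a given $F$ occurs with probability at most $C^sn^{j-s}$. If $\Omega$ is finite and $B$ is fixed, then $F$ has at most $n^j(\max\Omega)^{2s}$ embeddings in $B$. Each of them receives the right labels with probability $1/(n)_s\leq(e/n)^s$, as required.

For general $\Omega$, take a labelled tree in which $F$ occurs. Name each pivot after its component, delete the moved vertices, and detach the remaining branches from every pivot. We are left with one tree and $j$ possibly empty sets of trees, whose outdegrees lie in $\Omega$. Their leaves carry $N=n-s+j$ labels, namely the fixed points of $g$ and the names of the pivots. The original tree can be recovered from these data, so $F$ occurs in at most $N!\,[x^N]Te^{jT}$ trees. The inequality
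$$\sum_{i=0}^N(i+1)^{-3/2}(N-i+1)^{-3/2}\leq C(N+1)^{-3/2}$$
and Lemma~\ref{lem:cherries} give $[x^N]T^a\leq C^a\rho^{-N}(N+1)^{-3/2}$. Hence $[x^N]e^T\leq C\rho^{-N}(N+1)^{-3/2}$, and in turn $[x^N]Te^{jT}\leq C^j\rho^{-N}N^{-3/2}$. We divide by $n!\,[x^n]T$ and use $n/N\leq s+1$ to obtain the bound $C^sn^{j-s}$ again.

Altogether, the probability that $g$ is an automorphism is at most
$$\sum_{j\leq\ell}C^s\frac{\ell!}{j!}n^{j-s}\leq C^sn^{-\|g\|}\sum_{j\leq\ell}\Big(\frac\ell n\Big)^{\ell-j}.$$
The last sum is at most $2$, and at most $2\ell/n$ without the term $j=\ell$. Since $s\leq2\|g\|$, both bounds follow.
\end{proof}

Now put
$$\Lambda=\binom n2^{1-k}\prod_{i=1}^kc(B_i),\qquad \exp_n(x)=\sum_{0\leq t\leq\sqrt n}\frac{x^t}{t!}.$$
The truncation is needed because $\Lambda$ can be of order $n^2$ when $\Omega$ is infinite.

\begin{lemma}\label{lem:W}
We have $\E|W-\exp_n(\Lambda)|=O(n^{3-2k})$ and $\E\exp_n(\Lambda)^2=O(1)$. If $\Omega$ is finite, then $W=e^\Lambda+O(n^{3-2k})$ uniformly on $\B_n^k$.
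\end{lemma}

\begin{proof}
Let $g$ be an involution with $\|g\|=t\leq2\sqrt n$, and let $\gamma_B=c(B)/\binom n2$. We claim that
\begin{equation}\label{eq:invol}
\E|p_B(g)-\gamma_B^t|\leq n^{-1}(C/n)^t.
\end{equation}
The transpositions in $A(B)$ correspond to the cherries, so $c(B)^t$ counts sequences of $t$ transpositions in $A(B)$. Exactly $2^{-t}(n)_{2t}(p_B(g)-p_B^*(g))$ of these sequences consist of disjoint transpositions.

To bound the others, view any sequence of $t$ transpositions in $\s_n$ as a sequence of edges. Give an edge weight $1$ if its ends are already connected by earlier edges, and weight $K/n$ otherwise. The $r$ edges of the second kind form a forest, so their product $g'$ satisfies $\|g'\|=r$. By Lemma~\ref{lem:auto}, the probability that the whole sequence lies in $A(B)$ is at most the product of the weights. At each step, the edges that are disjoint from all earlier ones have total weight at most $Kn$, and the remaining edges have total weight at most $2Kt+2t^2$. So the expected number of sequences in $A(B)$ that are not disjoint is at most $Ct^3(Kn+Ct^2)^{t-1}\leq C^tn^{t-1}$. Since
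\begin{equation}\label{eq:falling}
\Big(1-\frac{2t^2}n\Big)\binom n2^t\leq\frac{(n)_{2t}}{2^t}\leq\binom n2^t,
\end{equation}
the claim follows from Lemma~\ref{lem:auto}. In particular, $\E\gamma_B^t\leq(C/n)^t$ and $\E\Lambda^t\leq C^t$ for $t\leq2\sqrt n$. Minkowski's inequality now shows that $\E\exp_n(\Lambda)^2=O(1)$.

The identity $\sum_gx^{\|g\|}=\prod_{i<n}(1+ix)$ shows that at most $\binom n2^t/t!$ permutations have $\|g\|=t$. By~\eqref{eq:falling}, involutions account for all but a proportion $2t^2/n$ of this bound. Let $W_t$ be the contribution of the permutations with $\|g\|=t$ to $W$. Then $W_0=1$ and $W_1=\Lambda$. By independence, Lemma~\ref{lem:auto} and~\eqref{eq:invol},
$$\E\Big|W_t-\frac{\Lambda^t}{t!}\Big|\leq\frac{(Cn^{2-k})^t}{n\cdot t!}\quad(2\leq t\leq\sqrt n),\qquad \E W_t\leq\frac{C^t}{t!}\quad(t>\sqrt n).$$
Summing over $t$ proves the first statement. We have used nothing about the trees except independence and Lemma~\ref{lem:auto}. If $\Omega$ is finite, the argument therefore applies to fixed trees as well, and $\Lambda$ is bounded in this case.
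\end{proof}

We can now prove Theorem~\ref{thm:main}. Let $\Lambda_0=\E\Lambda=2^{k-1}\mu^kn^{2-k}(1+O(n^{-1}))$. By Lemma~\ref{lem:cherries},
$$\frac{\Lambda}{\Lambda_0}=1+\frac\sigma{\mu\sqrt n}(Y_1+\cdots+Y_k)+O(n^{-1}),$$
where the error is measured in $L^4$. By Taylor's theorem, $\exp_n(\Lambda)$ differs from its linearisation at $\Lambda_0$ by at most $(\Lambda-\Lambda_0)^2(\exp_n(\Lambda)+\exp_n(\Lambda_0))$. This has mean $O(n^{3-2k})$ by the Cauchy--Schwarz inequality and Lemma~\ref{lem:W}. Hence, in $L^1$,
$$W=e^{\Lambda_0}\Big(1+\frac{\sigma\Lambda_0}{\mu\sqrt n}(Y_1+\cdots+Y_k)\Big)+O(n^{1-k}).$$
In view of~\eqref{eq:density}, it follows that
\begin{equation}\label{eq:EW}
\E W=e^{\Lambda_0}+O(n^{1-k}),\qquad d(\nut_n,\nup_n)=\frac{\sigma\Lambda_0}{2\mu\sqrt n}\,\E|Y_1+\cdots+Y_k|+O(n^{1-k}).
\end{equation}
Lemma~\ref{lem:cherries} gives the formula for the distance, with the stated error if $\Omega$ is finite. The formula for the ratio follows from~\eqref{eq:density}, \eqref{eq:EW} and the last part of Lemma~\ref{lem:W}. Finally, if $n\in\Omega$ and all the trees are stars, then $W=n!$, so the ratio is unbounded for infinite $\Omega$. This proves Theorem~\ref{thm:main}, and with it parts (1) and (2) of Theorem~\ref{thm:binary}.

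\section{The optimal constants}\label{sec:constants}

In this section, $\Omega=\{2\}$, $k=2$ and $n\geq2$. The group $A(B)$ is a $2$-group that contains a transposition, and both extremes among such groups occur. For the caterpillar, which is the tree with only one cherry, the group is generated by a transposition. At the other end, take complete binary trees whose sizes are the distinct powers of $2$ that sum to $n$, and join them one at a time in increasing order of size. The automorphism group of the resulting tree $S_n$ is a Sylow $2$-subgroup of $\s_n$.

By Sylow's theorem, $p_B(g)$ is therefore minimised by the caterpillar and maximised by $S_n$, for all $g$ simultaneously. Writing $w_n=W(S_n,S_n)$ and $Z_n=\E W$, we obtain
\begin{equation}\label{eq:extremes}
\min_{\B_n^2}\frac{\nut_n}{\nup_n}=\frac{1+\binom n2^{-1}}{Z_n},\qquad \max_{\B_n^2}\frac{\nut_n}{\nup_n}=\frac{w_n}{Z_n}.
\end{equation}
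Here $Z_n=n!\,t_n/(2n-3)!!^2$, where $t_n$ is the number of tanglegrams. For $n=2,\ldots,9$, its values are $1$, $2$, $13$, $114$, $1509$, $25595$, $535753$, $13305590$, see \cite{BKM}. To optimise over $n$, we need explicit bounds for $Z_n$ and $w_n$.

\begin{lemma}\label{lem:Z}
We have $Z_n\geq\frac98$ for $n\geq2$, and $Z_n<1.188$ for $n\geq9$.
\end{lemma}

\begin{proof}
Recall that $Z_n=\sum_g(\E p_B(g))^2$. Let $g$ have cycle type $\lambda_1\geq\lambda_2\geq\cdots$. By \cite[Proposition 4]{BKM}, $\E p_B(g)$ vanishes unless all parts are powers of $2$, in which case
\begin{equation}\label{eq:BKM}
\E p_B(g)=\frac{\prod_{i\geq2}\big(2(\lambda_i+\lambda_{i+1}+\cdots)-1\big)}{(2n-3)!!}.
\end{equation}
The identity and the transpositions contribute $1+\binom n2/(2n-3)^2\geq\frac98$.

Now fix the parts greater than $1$, with multiplicities $m_r$ and sum $s$, and let $n\geq s$ vary. The contribution of this conjugacy class to $Z_n$ is
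$$\frac{\prod_{i:\lambda_i>1}f_{\lambda_i}(n-\lambda_1-\cdots-\lambda_{i-1})}{\prod_{r>1}r^{m_r}m_r!},\qquad f_r(N)=\frac{N(N-1)}{(2N-3)^2}\prod_{j=N-r+1}^{N-2}\frac j{(2j-1)^2},$$
which is nonincreasing in $n$. For $n\geq9$, the classes with $s\leq8$ thus contribute at most $Z_9$. Those with a given even $s\geq10$ contribute at most as much as they do for $n=s$. There are $(s-1)!!^2$ permutations in $\s_s$ whose cycles are all even, and~\eqref{eq:BKM} is at most $1/(1\cdot5\cdots(2s-3))$ for each of them. Hence
$$Z_n\leq Z_9+\sum_{t\geq5}\prod_{i=1}^t\Big(\frac{2i-1}{4i-3}\Big)^2\leq Z_9+\frac{(21/221)^2}{1-(11/21)^2}<1.1752+0.0125.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:sylow}
We have $w_8=\frac{2048}{315}$, and $w_n\leq\frac{16}3$ for all $n\neq8$.
\end{lemma}

\begin{proof}
We have $w_n=\sum_{\mathcal C}|A(S_n)\cap\mathcal C|^2/|\mathcal C|$, summed over the conjugacy classes of $\s_n$. Adding a fixed point does not decrease the size of a class, so $w_{2m+1}\leq w_{2m}$. Moreover, $n!\,w_n/|A(S_n)|^2$ is the number of double cosets of a Sylow $2$-subgroup. These numbers are tabulated in \cite[Table 1]{DGG} and yield the following values (decimals are truncated):
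$$\begin{array}{c|ccccccccc}
n&2&4&6&8&9&10&12&14&16\\\hline
\text{double cosets}&1&2&8&16&51&145&1145&41400&40384\\
\log_2|A(S_n)|&1&3&4&7&7&8&10&11&15\\
w_n&2&16/3&2.84&2048/315&2.30&2.61&2.50&1.99&2.07
\end{array}$$
This settles $n\leq17$. The lemma follows by induction once we show that
\begin{equation}\label{eq:rec}
w_{2m}\leq2.3\Big(1+\frac27(w_m-1)\Big)\qquad(m\geq9),
\end{equation}
since the right side is less than $\frac{16}3$ if $w_m\leq\frac{16}3$.

The tree $S_{2m}$ arises from $S_m$ by replacing every leaf by a cherry. In a random labelling, the cherries form a uniformly random perfect matching $\pi$. Given $\pi$, a permutation $g$ that preserves $\pi$ is an automorphism with probability $p(g_\pi)$, where $p=p_{S_m}$ and $g_\pi$ is the induced permutation of the pairs. For two independent matchings $\pi,\pi'$, we get
$$w_{2m}=\E\sum_gp(g_\pi)p(g_{\pi'})\leq\E\sum_gp(g_\pi)^2,$$
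where $g$ runs over the permutations that preserve both.

Fix $\pi$ and number its pairs $1,\ldots,m$. Contracting them turns $\pi'$ into a $2$-regular multigraph $G$ on these $m$ vertices, with loops allowed. The group of the $2^m$ permutations that preserve every pair of $\pi$ acts transitively on the matchings $\pi'$ that give $G$. If $\bar g\in\s_m$ preserves $G$, its lifts form a coset of this group, so they have $2^m$ fixed points in total among these matchings. Therefore
\begin{equation}\label{eq:fix}
w_{2m}\leq\frac{2^m}{(2m-1)!!}\sum_{\bar g\in\s_m}p(\bar g)^2\fix(\bar g),
\end{equation}
where $\fix(\bar g)$ is the number of $2$-regular multigraphs that $\bar g$ preserves.

The total number $u_m$ of these multigraphs has exponential generating function $e^{x/2+x^2/4}/\sqrt{1-x}$. Hence $u_m=mu_{m-1}-\binom{m-1}2u_{m-3}$, and $u_1,\ldots,u_8$ are $1,2,5,17,73,388,2461,18155$. Induction gives $(m-1)u_{m-1}\leq u_m\leq(m-\frac12)u_{m-1}$ for $m\geq3$. In particular, $2^mu_m/(2m-1)!!$ is nonincreasing for $m\geq2$, and it is less than $2.3$ for $m=8$.

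Finally, suppose that $\bar g\neq1$, say $\bar g(1)=2$, and that $\bar g$ preserves $G$. The neighbours of $1$ then determine those of $2$. If $1$ and $2$ are not adjacent, $G$ is determined by the graph obtained by suppressing $2$. If they are adjacent, $G$ is determined by the other neighbour of $1$ and the graph obtained by suppressing both. Thus
$$\fix(\bar g)\leq u_{m-1}+(m-1)u_{m-2}\leq\frac{2u_m}{m-2}.$$
Inserting this in~\eqref{eq:fix} proves~\eqref{eq:rec}.
\end{proof}

Part (3) of Theorem~\ref{thm:binary} now follows from~\eqref{eq:extremes}, the case $n=1$ being trivial. The maximum is $w_8/Z_8=2944656/535753>5.49$ for $n=8$, and it is at most $\frac{16}3\cdot\frac89<5$ otherwise. The reciprocal of the minimum is $208/175>1.188$ for $n=4$. It is less than $1.15$ for the other $n\leq8$ by the values of $t_n$ above, and less than $1.188$ for $n\geq9$ by Lemma~\ref{lem:Z}.

\section{Consequences of the main theorem}\label{sec:conseq}

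Our first corollary extends the asymptotic enumeration in \cite{BKM} to arbitrary outdegrees. For binary trees, the factor $e^{2\mu^2}$ is the known $e^{1/8}$.

\begin{corollary}
Fix $\Omega$, and let $a_n$ be the number of leaf-labelled trees with $n$ leaves. The number of tanglegrams of size $n$ is
$$e^{2\mu^2}\,\frac{a_n^2}{n!}\,\big(1+O(n^{-1})\big).$$
\end{corollary}

\begin{proof}
By Burnside's lemma, the number is $a_n^2\,\E W/n!$. Now apply~\eqref{eq:EW} with $k=2$.
\end{proof}

The next corollary shows that the halves of a binary tanglegram are much closer to being independent than to being uniform plane trees. It also improves the error $O(\sqrt n)$ obtained in \cite{KW} for the mean number of cherries.

\begin{corollary}
The probability that a given binary tree $B$ is the left half of a random binary tanglegram is $\exp\big(\frac{c(B)}{2n}-\frac18\big)+O(n^{-1})$ times the probability that a random plane binary tree is isomorphic to $B$. The distance between $\nut_n$ and the product of its marginals is $O(n^{-1})$. The mean number of cherries in the left half is $\frac n4+\frac5{32}+O(n^{-1/2})$.
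\end{corollary}

\begin{proof}
With $x_i=c(B_i)/n-\frac14$, the exponent in Theorem~\ref{thm:binary}(2) is $\frac12x_1+\frac12x_2+2x_1x_2$. Since $\E x_i$ and $\E x_i^2$ are $O(n^{-1})$, averaging over $B_2$ gives the first statement, and $\E|x_1x_2|=O(n^{-1})$ gives the second. By the first statement and Lemma~\ref{lem:cherries}, the mean number of cherries is $\E c(B)+\Var c(B)/(2n)+O(n^{-1/2})$. Here $\Var c(B)=\frac n{16}+O(1)$, and $\E c(B)=\binom n2/(2n-3)=\frac n4+\frac18+O(n^{-1})$ by~\eqref{eq:BKM}.
\end{proof}

\section{Trees of large degree}\label{sec:large}

We turn to Theorem~\ref{thm:qary}. For $\Omega=\{q\}$, we have $\mu=(q-1)^2/(2q)$ and $\sigma^2=(q-1)^2/(2q^3)$, so for fixed $q$ the asymptotic formula is a case of Theorem~\ref{thm:main}. By passing to subsequences, it suffices to prove it when $m$ and $q$ both tend to infinity, at arbitrary rates. The notation $o(\cdot)$ refers to this limit.

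Let $N(r,s)$ be the number of nonnegative integer matrices with row sums $r$ and column sums $s$. Given $B_1$ and $B_2$, let $r$ and $s$ list the numbers of leaves attached to their internal vertices. These vectors belong to
$$\mathcal R=\Big\{r\in\{0,\ldots,q\}^m:\ \sum_i(q-r_i)=m-1\Big\}.$$
Up to permutations of leaves with a common parent, a matching between the leaves is a matrix with margins $r,s$. So the tanglegrams with halves $B_1,B_2$ are the orbits of such matrices under $\bar A_1\times\bar A_2$, where $\bar A_i$ is the group induced by $A(B_i)$ on the internal vertices. Since $|A(B_1)|=|\bar A_1|\prod r_i!$, and similarly for $B_2$, Burnside's lemma gives
\begin{equation}\label{eq:WH}
W=\frac{e^{H(r,s)}}{n!}\sum_{\alpha\in\bar A_1\times\bar A_2}\Pp(\alpha X=X),\qquad H(r,s)=\log\Big(N(r,s)\prod_ir_i!\prod_js_j!\Big),
\end{equation}
where $X$ is a uniformly random matrix with margins $r,s$.

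Asymptotic formulas for $N(r,s)$ are known in sparse \cite{GM} and dense \cite{BH,CM} ranges, but we need all densities. We therefore estimate only the ratios for neighbouring margins, a strategy used for graphs by Liebenau and Wormald \cite{LW}. Our estimates come from the following inequalities, the first of which is classical. Let $x_{ij}(r,s)=\E X_{ij}$, and let $e_i$ denote the unit vectors.

\begin{lemma}\label{lem:ineq}
The following statements, and their transposes, hold for matrices with at most $m$ rows.
\begin{enumerate}
\item If $s_j\geq s_l$ and $t\geq0$, then $N(r,s-te_j)\geq N(r,s-te_l)$.
\item Let $r_1\geq r_2$ and $\delta_j=x_{1j}(r,s)-x_{2j}(r,s)$. Then $\delta_j\geq\delta_l\geq0$ whenever $s_j\geq s_l$.
\item Suppose that one unit is moved from a column sum $a\geq1$ to another column sum, and that no column sum exceeds $q$ before or after. Then $N$ is multiplied by at least $\max\big(\frac aq,\frac a{a+m}\big)$.
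\end{enumerate}
\end{lemma}

\begin{proof}
We have $N(r,s)=\langle h_r,h_s\rangle$, where $h_r=\prod h_{r_i}$ is a product of complete homogeneous symmetric functions and the Schur functions are orthonormal \cite[Chapter 7]{St}. We put $h_i=0$ for $i<0$. By Pieri's rule, $h_{a-t}h_b-h_ah_{b-t}$ is a nonnegative combination of Schur functions if $a\geq b$. This gives (1). It also gives (2), because
$$N(r,s)\,\delta_j=\sum_{t\geq1}\langle h_{r-te_1}-h_{r-te_2},\,h_{s-te_j}\rangle.$$

Marking one unit in row $i$ and removing it shows that, if $\sum s_j=1+\sum r_i$,
\begin{equation}\label{eq:mark}
(r_i+1)N(r+e_i,s)=\sum_{j:s_j>0}N(r,s-e_j)\big(1+x_{ij}(r,s-e_j)\big).
\end{equation}
By (2), it follows that $N(r+e_1,s)/N(r+e_2,s)\geq(r_2+1)/(r_1+1)$ if $r_1\geq r_2$. If $r_1<r_2$, the ratio is at least $1$ by (1). Transposing gives the bound $a/q$ in (3).

For the other bound, fix all entries outside the two columns, and let $y$ be the sum of these two columns. If $f(a)$ counts the integer vectors $0\leq x\leq y$ with sum $a$, then marking and removing a unit gives $af(a)\leq(a-1+m)f(a-1)$. Summing over the fixed entries completes the proof.
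\end{proof}

The next lemma is the main step. The ratio it gives is the one predicted by Good's approximation for $N(r,s)$ \cite{Go}.

\begin{lemma}\label{lem:ratio}
Uniformly for $r+e_1,\,r+e_2,\,s\in\mathcal R$,
$$H(r+e_1,s)-H(r+e_2,s)=(1+o(1))\log\frac{m+r_1}{m+r_2}.$$
\end{lemma}

\begin{proof}
We may assume that $\Delta=r_1-r_2\geq0$. Let $s'$ be any nonnegative vector of the form $s-e_j$, and let $X$ be a uniformly random matrix with margins $r,s'$. Since $\sum(q-s'_l)=m$, at least $m/2$ columns have $s'_l\geq q-1$. For such a column $l$ and any $j\neq l$, Lemma~\ref{lem:ineq}(1) gives
\begin{align*}
N(r,s')\,\E X_{ij}X_{il}&=\sum_{a,b\geq1}N\big(r-(a+b)e_i,\,s'-ae_j-be_l\big)\\
&\geq\sum_{a,b\geq1}N\big(r-(a+b)e_i,\,s'-(a+b)e_j\big)=N(r,s')\,\E\binom{X_{ij}}2.
\end{align*}
Summing over $j$ and $l$, we find $(m/2-1)\sum_j\E\binom{X_{ij}}2\leq q^2$. So if $y$ is the sum of the first two rows of $X$, then
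\begin{equation}\label{eq:max}
\E\max_jy_j=O(1+q/\sqrt m)=o(q).
\end{equation}

We show next that the numbers $\delta_j=\E(X_{1j}-X_{2j})$, whose sum is $\Delta$, are mostly close to $\Delta/m$. Let $f_j(y)=\E(X_{1j}-X_{2j}\mid y)$. These numbers also sum to $\Delta$, and they are nonnegative by Lemma~\ref{lem:ineq}(2) for matrices with two rows. Let $L$ be a positive integer and suppose that $s'_l\geq q-L$. We claim that for every $j$,
\begin{equation}\label{eq:flat}
\delta_l\geq\E\Big[f_j(y)\Big(1-\frac{L(L+y_j)}q\Big)\Big].
\end{equation}
If $s'_j\leq s'_l$, this follows from Lemma~\ref{lem:ineq}(2). Otherwise, let $y'$ be $y$ with the entries $j$ and $l$ interchanged, so that $f_l(y')=f_j(y)$. The probability of $y$ is proportional to
$$N\big((r_1,r_2),y\big)\,N\big((r_3,\ldots,r_m),s'-y\big).$$
Up to the order of its entries, $s'-y'$ arises from $s'-y$ by moving $s'_j-s'_l\leq L$ units from column $j$ to column $l$. If $y_j\leq q-L$, each move multiplies the second factor by at least $(q-L-y_j)/q$, by Lemma~\ref{lem:ineq}(3). Hence $\Pp(y')\geq\Pp(y)(1-L(L+y_j)/q)$. This inequality is trivial for $y_j>q-L$, so~\eqref{eq:flat} follows.

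Now sum~\eqref{eq:flat} over $j$ and use~\eqref{eq:max}. If $L\to\infty$ sufficiently slowly, we obtain
\begin{equation}\label{eq:lower}
\delta_l\geq(1-o(1))\Delta/m\qquad\text{whenever }s'_l\geq q-L.
\end{equation}
This applies to all but at most $m/L$ columns, so these lower bounds already account for $(1-o(1))\Delta$ of the sum $\Delta$. If $s'_j\leq q-1$, then at least $m/2$ of these columns have $\delta_l\geq\delta_j$. Therefore
\begin{equation}\label{eq:upper}
\delta_j\leq(1+o(1))\Delta/m\qquad\text{whenever }s'_j\leq q-1.
\end{equation}

Let $(\pi_j)$ be the probability vector proportional to $N(r,s-e_j)$, and put $\xi_i=\sum_j\pi_jx_{ij}(r,s-e_j)$. By~\eqref{eq:mark},
\begin{equation}\label{eq:xi}
H(r+e_1,s)-H(r+e_2,s)=\log\Big(1+\frac{\xi_1-\xi_2}{1+\xi_2}\Big).
\end{equation}
There are at most $m/L$ columns with $s_j\leq q-L$, and by Lemma~\ref{lem:ineq}(1) they have the smallest weights $\pi_j$. Their total weight is thus at most $1/L$. Applying~\eqref{eq:lower} and~\eqref{eq:upper} to column $j$ of $s'=s-e_j$, we get $\xi_1-\xi_2=(1+o(1))(r_1-r_2)/m$.

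The same argument works for any two rows. Since $\sum_i\xi_i=\sum_j\pi_j(s_j-1)=q+o(q)$ and the average row sum is $q-1$, averaging over one of the two rows gives $\xi_i=(r_i+o(q))/m$. As $m+r_i\geq q$, this means that $1+\xi_i=(1+o(1))(m+r_i)/m$. The lemma now follows from~\eqref{eq:xi}.
\end{proof}

It remains to deal with automorphisms that move internal vertices.

\begin{lemma}\label{lem:sym}
If $m$ and $q$ are both sufficiently large, the sum in~\eqref{eq:WH} is $1+O((m+q)^{-2})$, uniformly in $B_1$ and $B_2$.
\end{lemma}

\begin{proof}
Let $\alpha=(\alpha_1,\alpha_2)\neq1$. By symmetry, we may assume that $\alpha_1$ moves $u\geq2$ vertices and $\alpha_2$ moves at most $u$. There are at most $m^{2u}$ such pairs, so it suffices to prove that $\Pp(\alpha X=X)\leq(m+q)^{-3u}$.

The vertices moved by $\alpha_1$ have fewer than $u$ internal children in total, so more than $u/2$ of them have $r_i\geq q-1$. These are permuted by $\alpha_1$, so they contain at least $u/6$ disjoint pairs $(i,\alpha_1(i))$. Take $\lceil u/20\rceil$ such pairs and reveal the corresponding rows of $X$ one at a time. If $\alpha X=X$, the second row of each pair must equal a vector $x$ that is determined by the first. We show that this has conditional probability at most $(m+q)^{-60}$.

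Suppose that $x$ is possible, and let $s'$ be the column sums that remain after removing $x$ and the rows revealed earlier. Then $\sum(q-s'_j)\leq m+(m/10+2)q\leq mq/4$, so at least $m/2$ columns have $s'_j\geq q/2$. Put $L=62$ and $J=\lceil q/m\rceil$, so that $LJ\leq q/4$. Consider the vectors $v$ with exactly $L$ nonzero entries, all in these columns and all in $\{1,\ldots,J\}$. At least $\binom{\lceil m/2\rceil}LJ^{L-1}/L$ of them have the same sum $t\leq LJ$. This number is at least a positive constant times $(m+q)^{L-1}$.

Fix an integer vector $0\leq v_0\leq x$ with sum $t$. Replacing the row $x$ by $x-v_0+v$ changes $s'$ to $s'+v_0-v$. This can be done by at most $t$ moves as in Lemma~\ref{lem:ineq}(3), each with $a\geq q/4$. The number of ways to complete the matrix is therefore multiplied by at least
$$\max\Big(\frac14,\frac q{q+4m}\Big)^{LJ}\geq e^{-8L},$$
where we use $J=1$ for $q\leq m$ and $J\leq2q/m$ otherwise. So the conditional probability of $x$ is $O((m+q)^{-61})$, as required.
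\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qary}]
Let $m,q\to\infty$. For a random plane $q$-ary tree, put $b_i=q-r_i$. By the cycle lemma, these numbers are distributed, up to order, as follows: take $m$ groups of $q$ slots each, choose $m-1$ slots uniformly at random, and let $b_i$ count the chosen slots in group $i$. In particular, $\Pp(b_i=j)\leq\E\binom{b_i}j\leq1/j!$. Let $Q$ be the sum of $\binom{b_i}2$ over the internal vertices of both trees.

We need a theorem of Janson \cite[Section 2]{Ja}. Suppose that $(\zeta_m,\chi_m)\to(\zeta,\chi)$ in distribution with all moments bounded, that $\zeta_m$ is integer-valued, that $\zeta$ has span $1$, and that $v=\Var\chi-\Cov(\zeta,\chi)^2/\Var\zeta>0$. Take $m$ independent copies of $(\zeta_m,\chi_m)$, and condition on the sum of the first coordinates being equal to its mean, assumed to be an integer. Then the sum of the second coordinates, centred and divided by $\sqrt m$, converges with all moments to a normal variable of variance $v$. We apply this with $\zeta_m$ binomial with parameters $q$ and $(m-1)/(mq)$, and $\chi_m=\binom{\zeta_m}2$. Here $\zeta$ is Poisson with mean $1$, and $v=\frac12$. As there are two trees, $(Q-\E Q)/\sqrt m$ converges with all moments to a standard normal variable.

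Exchanging a chosen slot for an unchosen one in another group amounts to a step from $r+e_2$ to $r+e_1$, after renumbering. It changes $Q$ by $r_1-r_2$. Since $m+r_i\geq(m+q)/2$, Lemma~\ref{lem:ratio} shows that it changes $H$ by
\begin{equation}\label{eq:step}
\frac{r_1-r_2}{m+q}\Big(1+o(1)+O\Big(\frac b{m+q}\Big)\Big),\qquad b=q-\min(r_1,r_2),
\end{equation}
where the factor in parentheses lies between $0$ and $3$. We draw two conclusions.

First, every configuration can be turned into one with all $b_i\leq1$ by steps that decrease $Q$. All such configurations have $Q=0$ and the same value $H_0$ of $H$, so $0\leq H-H_0\leq3Q/m$. The $b_i$ are negatively associated \cite{JP}, so $\E\prod f(b_i)\leq\prod\E f(b_i)$ for nonnegative increasing $f$. For fixed $\lambda>0$, we also have $\E e^{\lambda b_i^2/m}\leq1+\frac\lambda m\E b_i^2e^{\lambda b_i}=1+O(m^{-1})$. Hence $G=H-\E H$ satisfies
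\begin{equation}\label{eq:expmom}
\E e^{\lambda|G|}=O(1)\qquad\text{for every fixed }\lambda.
\end{equation}

Second, every function $f$ of a uniformly random $(m-1)$-subset $S$ satisfies $\Var f\leq\frac m2\E(f(S)-f(S'))^2$, where $S'$ arises from $S$ by a uniformly random exchange. This is the spectral gap bound for the Bernoulli--Laplace chain \cite{DS}. We apply it to $f=H-Q/(m+q)$, for each of the two independent trees. For a random exchange, the number $b$ in~\eqref{eq:step} has bounded moments, and $|r_1-r_2|\leq b$. Therefore $\Var f=o(\epsilon^2)$, where $\epsilon=\sqrt m/(m+q)$.

It follows that $G/\epsilon$ is bounded in $L^2$ and converges in distribution to a standard normal variable. As $\epsilon\to0$, the variable $(e^G-1)/\epsilon$ has the same limit, and it is bounded in $L^{3/2}$ by~\eqref{eq:expmom} and H\"older's inequality. Thus $\E e^G=1+o(\epsilon)$ and $\E|e^G-1|\sim\epsilon\sqrt{2/\pi}$. By~\eqref{eq:WH} and Lemma~\ref{lem:sym}, $W$ is a constant multiple of $e^G(1+o(\epsilon))$. So~\eqref{eq:density} gives $d(\nut_n,\nup_n)\sim\epsilon/\sqrt{2\pi}$, which proves the asymptotic formula.

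Now let $m$ be fixed and $q\to\infty$. All margins are at least $q-m$, so $H$ varies by only $O(q^{-1})$ on $\mathcal R^2$, by Lemma~\ref{lem:ineq}(3). Moreover, $N(r,s)$ is of order $q^{(m-1)^2}$. A nontrivial $\alpha$ exists only if $m\geq3$, and then it acts nontrivially on the $(m-1)^2$-dimensional space of matrices with zero margins. So it fixes only $O(q^{(m-1)^2-1})$ matrices with margins $r,s$. By~\eqref{eq:WH}, the distance is $O(q^{-1})$.

The last statement follows from $n\leq mq$ and the inequality $m^{3/4}q^{1/4}\leq\frac14\,3^{3/4}(m+q)$, in which equality holds for $m=3q$.
\end{proof}

\begin{remark}\label{rem:counter}
There is no such uniformity over all sets $\Omega$. Let $n=10u+1$ and $\Omega=\{4u+1,5u+1,6u+1\}$. There are three trees, each with two internal vertices. They have $\binom n{4u+1}$, $\binom n{5u+1}$ and $\binom n{6u+1}$ labellings, so $\nup_n$ concentrates on a single pair as $u\to\infty$. On the other hand, the tanglegrams with given halves correspond to $2\times2$ matrices with given margins, and there are between $4u+1$ and $5u+1$ of them for each of the nine pairs. Hence $d(\nut_n,\nup_n)\geq\frac{31}{36}-o(1)$.
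\end{remark}

\end{document}
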